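\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\finclaim}{\hfill $\bullet$\medskip}
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newcommand{\TOUR}{\mathit{TOUR}}
\newcommand{\MEET}{\mathit{MEET}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{{\bf Anonymous Meeting in Networks: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identical mobile agents are placed at distinct nodes of an anonymous network, are woken up by an adversary, and must come together at one node. Dieudonn\'e and Pelc determined the initial configurations from which this can be done deterministically. They showed that one algorithm gathers all of them, with detection of termination, in time polynomial in a given bound on the size of the network. We give a much shorter proof of this theorem. The agents split into two colors, and four alternating tours of the network finish the task. We also give a short proof of the companion theorem that, when no bound is given, gathering without detection is possible in time polynomial in the actual size. The only outside result we use is the existence of universal exploration sequences of polynomial length.

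\vspace{2ex}
\noindent {\bf Keywords:} gathering, anonymous mobile agent, universal exploration sequence.
\end{abstract}

\section{Introduction}

\noindent{\bf The background.}
Mobile agents scattered in a network often need to assemble at one node before they can work together. This task is called {\em gathering}. When neither agents nor nodes have names, a deterministic solution must exploit some asymmetry of the network or of the placement of the agents. Dieudonn\'e and Pelc \cite{DP} found exactly how much asymmetry is needed, and showed that it can always be exploited in polynomial time. Their theorems are easy to state, but the analysis of their algorithms is long. The aim of this paper is to prove the same theorems simply.

\head{The model and the problem.}
We use the model of \cite{DP}. The network is a simple connected undirected graph whose number $n$ of nodes is its {\em size}. Nodes have no names and cannot be marked. The edges at a node of degree $d$ carry the local {\em port numbers} $0,\dots,d-1$. Two or more identical agents, with unbounded memory, are placed at distinct nodes, their {\em homes}. The graph together with the set $H$ of homes is the {\em initial configuration}. The agents know neither the graph nor their number.

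Time proceeds in synchronous rounds. An agent sleeps at its home until the adversary wakes it or another agent arrives there. It then starts the common deterministic algorithm. In the analysis, round $0$ is the round of the first wake-up. In each round, the agents present at a node see its degree, share any information they wish, and compute. Each of them then either waits or takes a port. In the latter case it is at the other end of the edge in the next round, and knows its port of entry. Agents passing each other inside an edge notice nothing.

A configuration is {\em gatherable} if some algorithm, possibly tailored to it, brings all agents to one node under every wake-up schedule. An algorithm is {\em universal} if, from every gatherable configuration, all agents eventually stop for good at a common node. Gathering is {\em with detection} if, in addition, the assembled agents all declare in the same round that the task is finished. Time is counted from round $0$ to the declaration or, without detection, to the last move.

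\head{Our results.}
We give a new proof of the main theorem of \cite{DP} (Theorem \ref{main} below). It characterizes the gatherable configurations, and provides universal gathering with detection in time polynomial in a known bound $N\ge n$.

In the algorithm of \cite{DP}, agents move between six states, pair up as explorers and tokens, and repeat explorations until one is undisturbed. The proof bounds eight kinds of disturbance and then reconstructs views from the final configuration. It also calls on the signatures of \cite{CKP} and on the rendezvous algorithm of \cite{TZ}. Our algorithm follows a fixed timetable and needs none of this. The agents split into red and blue ones, and each color in turn tours the graph while the other waits at home. An agent does not observe the homes of its own color, but the other color observes them on its behalf. After two tours the red agents have distinct names, and after two more all agents are together. Memory and local computation are polynomial as well, whereas the memories compared in \cite{DP} can have exponential size.

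We also reprove the second positive result of \cite{DP}: if no bound is known, universal gathering without detection is possible in time polynomial in $n$ (Theorem \ref{second}). Here we keep the explorers and tokens of \cite{DP}, but change what they remember and how they are ranked. The sixteen cases in the original time analysis are replaced by one count, and the induction over classes of explorers is replaced by an argument about the top class alone. For completeness we include the two impossibility arguments (Lemma \ref{not} and Theorem \ref{no}) and the application to leader election. These follow \cite{DP}.

\head{Related work.}
Deterministic gathering is surveyed in \cite{Pe}. Symmetry in anonymous networks was studied through coverings in \cite{An} and through views in \cite{YK}. Universal exploration sequences were introduced in \cite{Ko} and constructed efficiently in \cite{Re}. Rendezvous of two labeled agents in polynomial time was studied in \cite{DFKP,TZ}, and nearly optimal bounds were recently given in \cite{Pa}. Two anonymous agents were treated in \cite{CKP}, and leader election among many anonymous asynchronous agents in \cite{DeP}. Later variants allow repeated labels \cite{DDL} or footprints \cite{Da}. We know of no earlier proof of the theorems of \cite{DP} other than the original one.

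Several of our tools are borrowed, although we prove what we need about them. The use of an exploration sequence for larger graphs to tell views apart (Lemma \ref{trace}) comes from \cite{CKP,CDK}. Exploring or waiting according to the bits of a label (Lemma \ref{meet}) is a standard technique, cf.\ \cite{DFKP}, and labels are derived from views in \cite{CKP,DP}. The survey of Section 4 is the exploration with a stationary token of \cite{CDK}. Its use with possibly mistaken tokens, the comparison of prefixes of histories, and the observation that the trees of identical explorers cover the graph are due to \cite{DP}. What we add is the two-color algorithm of Section 3 and, in Section 4, the diaries, their order and the resulting analysis.

\section{Preliminaries}

A {\em step} is a pair $(p,p')$ of port numbers, meaning ``leave by $p$ and arrive by $p'$''. A {\em route} is a finite sequence of steps, and $\varepsilon$ is the empty route. A route $w$ is {\em feasible} at a node $u$ if it describes a walk from $u$, and then $u\cdot w$ is the end of this walk. The reverse route $\overline w$ leads from $u\cdot w$ back to $u$. The {\em itinerary} of an agent is the route it has followed from its home so far.

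For a set $S$ of nodes, write $u\sim_S v$ if the same routes are feasible at $u$ and at $v$, and each such route $w$ satisfies $u\cdot w\in S\Leftrightarrow v\cdot w\in S$. In the language of \cite{YK,DP}, two agents with homes $u,v$ have the same {\em view} if $u\sim_\emptyset v$, and the same {\em enhanced view} if $u\sim_H v$. The following facts are immediate from the definitions, for any route $w$ feasible at both $u$ and $v$.
\begin{itemize}
\item[(F1)] If $u\cdot w=v\cdot w$, then $u=v$. In particular, agents that meet have different itineraries.
\item[(F2)] $u\sim_S v$ if and only if $u\cdot w\sim_S v\cdot w$. (For the ``if'' part, apply $\overline w$.)
\item[(F3)] If $u\sim_S v$ and $u\sim_{S'}v$, then $u\sim_{S\cup S'}v$.
\end{itemize}

An integer sequence $x_1,x_2,\dots$ defines a walk from any node. Its $i$-th move takes port $(p+x_i)\bmod d$, where $d$ is the current degree and $p$ is the last port of entry (initially $0$). We use the following standard form of Reingold's theorem on universal exploration sequences.

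\begin{proposition}[\cite{Re}]\label{uxs}
There is an integer $c\ge1$ such that, for each $k$, one can compute in time polynomial in $k$ a sequence of length $ck^c$ whose walk visits all nodes, in every connected graph of size at most $k$ and from every starting node.
\end{proposition}

The depth of \cite{Re} matters only for efficient local computation, which the model does not require. Indeed, a random sequence over $\{0,\dots,k!-1\}$ produces a simple random walk, which covers the graph within $2k^3$ moves with probability at least $1/2$ \cite{AKLLR}. There are $2^{O(k^2\log k)}$ choices of graph, ports and starting node. So some sequence of length $O(k^5\log k)$ works for all of them, and exhaustive search finds it.

\head{Procedure $\TOUR(N)$.} Follow the sequence of Proposition \ref{uxs} for $k=N^3$, and then backtrack to the starting node.

\medskip
In every graph a tour lasts exactly $T=T(N)=2cN^{3c}$ rounds. If $n\le N$, each of its two halves visits all nodes. The {\em $S$-trace} of $u$ consists of the route of the tour from $u$ and, for each successive node of this tour (including the first), its degree and whether it belongs to $S$.

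\begin{lemma}\label{trace}
If $n\le N$ and the nodes $u$ and $v$ have the same $S$-trace, then $u\sim_S v$.
\end{lemma}

\begin{proof}
Build a graph on the ordered pairs of nodes, giving $(x,y)$ the same ports as $x$. Let $e=(p,p')$ be a step feasible at $x$. If $e$ is also feasible at $y$, join port $p$ of $(x,y)$ to port $p'$ of $(x\cdot e,y\cdot e)$; the step $\overline e$ defines the same edge from its other end. Otherwise join port $p$ of $(x,y)$ to a new leaf. This graph is simple and has at most $n^3$ nodes, so the walk of the sequence from $(u,v)$ visits the whole component of $(u,v)$.

The tours from $u$ and $v$ have the same route. Hence, after $i$ moves, this walk is at the pair formed by the $i$-th nodes of the two tours. So the component contains no new leaf, and in each of its pairs $(x,y)$ the two nodes have equal degrees and are both in $S$ or both outside $S$. It follows that the same steps are feasible at $x$ and at $y$, and that each of them leads to another such pair. Induction on the length of a route gives $u\sim_S v$.
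\end{proof}

To absorb differences between starting times, we use {\em slots} of $3T$ rounds. An agent that is {\em passive} in a slot waits throughout it. An {\em active} agent may move, but only in the middle third. Suppose that the agents begin a succession of slots in rounds differing by less than $T$. Then
\begin{equation}\label{slot}
\mbox{the middle third of any agent's $i$-th slot lies strictly inside every agent's $i$-th slot.}
\end{equation}

\head{Procedure $\MEET(N)$.} Perform $\TOUR(N)$. The $\emptyset$-trace so obtained is a list of $3T+1$ numbers. Write each of them using its last $\lceil\log_2(N+1)\rceil$ binary digits, and call the resulting string the {\em label}. Its length $L$ depends only on $N$. Then spend $L$ slots as follows: in the $i$-th slot, be active and perform $\TOUR(N)$ if the $i$-th bit of the label is $1$, and be passive otherwise.

\medskip
In every graph this procedure lasts exactly $T+3TL$ rounds and ends where it began.

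\begin{lemma}\label{meet}
Let $n\le N$, and let all agents start $\MEET(N)$ at their homes, in rounds differing by less than $T$. Then agents with different views get different labels. Any two agents with different labels meet after both have computed their labels and before any agent completes the procedure.
\end{lemma}

\begin{proof}
Ports and degrees are less than $N$, so the label determines the $\emptyset$-trace, and the first assertion follows from Lemma \ref{trace}. If two labels differ in the $i$-th bit, then by (\ref{slot}) one agent makes the whole tour of its $i$-th slot while the other waits at home in its own $i$-th slot.
\end{proof}

\section{Known upper bound on the size of the graph}

The condition of Dieudonn\'e and Pelc on an initial configuration is the following.
\begin{itemize}
\item[{\bf G:}] The agents do not all have the same view, and no two of them have the same enhanced view.
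\end{itemize}

\begin{theorem}[\cite{DP}]\label{main}
The gatherable configurations are exactly those satisfying {\bf G}. There is an algorithm which, given a common bound $N\ge n$, gathers every such configuration with detection, in time polynomial in $N$.
\end{theorem}

We begin with necessity. The {\em history} of an agent is the record, round by round, of everything it has observed, including the last moves and the previous histories of the agents it met. It determines the next action of the agent.

\begin{lemma}\label{not}
Suppose that {\bf G} fails and that all agents are woken up in round $0$. Then, under any algorithm, for each agent there is another one with the same history in every round. In particular, the configuration is not gatherable.
\end{lemma}

\begin{proof}
Agents with equal histories have equal itineraries, so by (F1) they never meet. It remains to prove the first assertion.

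Suppose first that all views are equal. In round $0$ all histories are equal. If they are equal in round $t$, then all agents act alike. In round $t+1$ they have the same itinerary, see the same degree and, by (F1), are alone. So their histories remain equal.

Suppose now that $u\sim_H u'$ for distinct homes $u,u'$. Call agents {\em twins} if they have the same enhanced view. Every agent has a twin other than itself: if its home is $u\cdot w$, take the agent with home $u'\cdot w$. Twins have equal histories in round $0$. If this holds in round $t$, then in round $t+1$ twins have equal itineraries and see equal degrees. Let $A,A'$ be twins with homes $a,a'$ and itinerary $\alpha$, and let $A$ meet in this round an agent $B$ with itinerary $\beta$. The home of $B$ is $a\cdot\alpha\overline\beta$. Hence $a'\cdot\alpha\overline\beta$ is a home, and by (F2) its agent $B'$ is a twin of $B$. So $B'$ also has itinerary $\beta$, and it is at $a'\cdot\alpha$, together with $A'$. Thus $A'$ hears from $B'$ exactly what $A$ hears from $B$. The same holds with $A$ and $A'$ exchanged, so their histories are equal in round $t+1$.
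\end{proof}

For the rest of the section, assume that {\bf G} holds and that $n\le N$.

\head{Idea of the algorithm.}
The first part of {\bf G} lets the agents split into two nonempty colors, red and blue. Let $H_r$ and $H_b$ be the corresponding sets of homes. While the red agents wait at home, each blue agent records how $H_r$ looks from its own home. Then each red agent records how $H_b$ looks, and copies the records of the blue agents. It now holds information on both halves of $H$, which by the second part of {\bf G} distinguishes it from all other red agents. One red home can therefore be chosen as the meeting place.

\head{Algorithm Two-Colors} with parameter $N$

\smallskip\noindent
On waking up, perform $\MEET(N)$, exchanging labels at each meeting of agents that already have them. At its end, become {\em blue} if you have seen a label lexicographically smaller than your own, and {\em red} otherwise. Then spend four more slots. In each of them one color is active, as described below, and the other is passive.
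\begin{enumerate}
\item Each blue agent performs a tour and notes where it finds red agents. Its {\em name} is the resulting $H_r$-trace of its home.
\item Each red agent performs a tour and notes where it finds blue agents. Its {\em name} is the resulting $H_b$-trace of its home, together with the list of names of the blue agents found, in order.
\item Each blue agent performs the first half of a tour and reads the names of the red agents. It backtracks until it is with the red agent of lexicographically largest name, and stays there.
\item Each red agent follows its tour until it is with a blue agent (possibly at once), and stays there.
\end{enumerate}
When an agent reaches the end of the fourth slot, it and all agents at its node declare that gathering is finished, and stop.

\medskip
The first agent to wake up visits all nodes by round $T/2$. So the wake-up rounds differ by less than $T$, and both (\ref{slot}) and Lemma \ref{meet} apply. There are at least two labels, and each agent sees all of them. Hence the red agents are those with the smallest label, and both colors occur. By (\ref{slot}), whenever an agent acts in one of the first three slots, all agents of the other color have finished the preceding slots and are waiting at their homes. So the names are indeed as described.

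\begin{lemma}\label{names}
Distinct red agents have distinct names.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the homes of red agents with the same name. Their $H_b$-traces are equal, so $u\sim_{H_b}v$ by Lemma \ref{trace}. Let $w$ be the part of the common route of their tours up to the first blue home. The blue agents at $u\cdot w$ and $v\cdot w$ have the same name, so $u\cdot w\sim_{H_r}v\cdot w$, again by Lemma \ref{trace}. Now (F2) gives $u\sim_{H_r}v$, and (F3) gives $u\sim_H v$. By {\bf G}, $u=v$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Lemma \ref{not} shows that {\bf G} is necessary. If {\bf G} holds, then by Lemma \ref{names} all blue agents go to the same node in the third slot. By (\ref{slot}), they are all there whenever a red agent acts in the fourth slot, so every red agent stops at that node too. Again by (\ref{slot}), all these moves are over when the earliest agent ends its fourth slot. Thus all agents declare together, at one node, in round $T+3T(L+4)$. This is polynomial in $N$. Taking $N=n$ shows that every configuration satisfying {\bf G} is gatherable.
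\qed

\section{Unknown upper bound on the size of the graph}

Without a bound on the size, detection has to be given up.

\begin{theorem}[\cite{DP}]\label{no}
No single algorithm gathers with detection all gatherable configurations of all sizes.
\end{theorem}

\begin{proof}
Let $C_k$ be the following configuration. Take a cycle on $0,\dots,3k-1$, with port $0$ leading forward and port $1$ backward. Attach a leaf to each node $3i$, and put agents at all nodes $3i$ and $3i+1$. For $k\ge2$, obtain $C'_k$ by removing the agent at node $1$. Both $C_1$ and $C'_k$ satisfy {\bf G}. Indeed, they have homes of degrees $2$ and $3$, and in $C'_k$ the enhanced view of an agent determines its forward distance to node $1$, the only empty node that follows a node of degree $3$.

Run an algorithm on $C_1$ and on $C'_k$, waking all agents in round $0$. Map $C'_k$ to $C_1$ by reduction modulo $3$, sending leaves to the leaf. By induction on $t$, a node at distance more than $t$ from node $1$ holds, in round $t$, agents with the same histories as its image does. So if the agents of $C_1$ declare in round $t$, then for large $k$ agents of $C'_k$ declare in round $t$ at two different nodes.
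\end{proof}

We now construct a universal algorithm without detection. By Lemma \ref{not} we may assume {\bf G}.

\head{Idea of the algorithm.}
Agents that meet set up a base and send a scout to map the graph, using the base as a landmark. A base keeps a diary, but records only news, and it sends out its scout only after news. There is little news in total, so a long quiet period soon occurs. Bases are ranked by their diaries so that younger bases rank higher and ``no news'' is the lowest entry. Because of this ranking, the last surveys of the top bases before things settle cover the graph together and eliminate all other bases. Condition {\bf G} then leaves room for just one top base.

\head{Algorithm Diaries}

\smallskip\noindent
An awake agent is either {\em free} or a {\em member} of a {\em base}. Agents wake up free. Each time an agent becomes free, it starts executing $\MEET(1),\MEET(2),\dots$, and goes on until it becomes a member. A {\em novice} is a free agent that has never been a member. A base is located at a fixed node. One of its members is its {\em scout}, and moves only during the surveys described below. The other members wait at the node.

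\head{Diaries.}
In each round from its founding on, a base $B$ writes a nonnegative integer in its {\em diary}. Let $D_t(B)$ be the sequence of entries up to round $t$. It is empty before the founding and, for the analysis, it is continued by zeros if $B$ is dissolved. A sequence $D$ is {\em stronger} than $D'$, written $D\succ D'$, if it is shorter, or has the same length and is lexicographically larger. Clearly,
\begin{equation}\label{order}
D_s(B)\succ D_s(C)\quad\mbox{implies}\quad D_t(B)\succ D_t(C)\quad\mbox{for all } t\ge s.
\end{equation}

\head{Surveys.}
Suppose that the scout of a base $B$ at node $r$ starts a survey in round $s$. It takes along a copy of $D_s(B)$. Whenever it arrives at a base $C$, it obtains $D_s(C)$ by ignoring the entries written after round $s$; for this it only needs to count the rounds since $s$. If $D_s(B)=D_s(C)$, the scout {\em recognizes} $C$. If $D_s(B)\succ D_s(C)$, then $C$ is marked as {\em beaten}.

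The scout builds a list $Q$ of routes, initially $(\varepsilon)$, and a table $\delta$. For each $q\in Q$ in turn, and for each step $e$ feasible at $r\cdot q$ in order of ports, it does the following.
\begin{quote}
Walk to $r\cdot qe$. For each $q'$ currently in $Q$, test whether $\overline{q'}$ is feasible at $r\cdot qe$ and ends at a recognized base, by trying to follow $\overline{q'}$ and then backtracking. If some test succeeds, let $\delta(q,e)$ be the first such $q'$. Otherwise append $qe$ to $Q$ and let $\delta(q,e)=qe$. Walk back to $r$.
\end{quote}
The survey ends when the list is exhausted. Its {\em report} is the pair $(Q,\delta)$.

\head{Rules.}
In every round, the following rules are applied in order at each node.
\begin{enumerate}
\item If the node holds no base but at least two novices, they found a base. The founder with the lexicographically smallest itinerary, unique by (F1), is its scout. Every free agent at a node holding a base becomes a member of that base.
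\item Scouts that have arrived in the course of a survey compare diaries as above.
\item The base writes its entry. The {\em news} of the round consists of the current itineraries of the agents that have just become members (founders included), and of the report of a survey that has just ended, provided that it is the first report of this base or differs from the preceding one. The entry is $0$ if there is no news, and otherwise a positive integer encoding the news in a fixed way.
\item If no survey of the base is in progress, there are two cases. A beaten base is {\em dissolved}, and its members become free. An unbeaten base starts a survey if it has never done so, or if it has written a nonzero entry since it last started one.
\end{enumerate}

A base is not dissolved during its own survey, and its scout always recognizes it. So $qe$ is appended only if $r\cdot qe\neq r\cdot q'$ for all $q'$ already in $Q$. Hence $Q$ has at most $n$ routes, each of length less than $n$. Each pair $(q,e)$ then costs at most $2n^2$ moves, and a survey lasts at most $K=2n^4$ rounds. Since every founding uses up at least two novices, at most $n/2$ bases are ever founded.

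Among the bases founded by round $t$, call those with the strongest $D_t$ {\em dominant} in round $t$. By (\ref{order}), a dominant base has never been beaten, so it still exists.

Let $E(m)$ be the total duration of $\MEET(1),\dots,\MEET(m)$. Put $M=E(n)+1$ and $F=E(M+n)$. Both are polynomial in $n$.

\begin{lemma}\label{free}
From round $E(M)$ on, some base always exists. An agent that becomes free becomes a member within $F$ rounds.
\end{lemma}

\begin{proof}
Suppose that no base is founded by round $E(M)$. The first agent wakes up all the others by round $E(n)$. So all agents start $\MEET(M)$ at their homes, in rounds differing by less than $M\le T(M)$. By {\bf G} and Lemma \ref{meet}, two of them meet by round $E(M)$ and found a base, a contradiction. After the first founding, there is a dominant base in every round.

Suppose that a free agent completes $\MEET(M+n)$. Each of its last $n$ procedures starts while some base exists, and visits all nodes. As the agent stays free, this base is dissolved during the procedure. This requires $n$ different bases, which is too many.
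\end{proof}

Call a round {\em eventful} if in this round some base writes a nonzero entry or is dissolved.

\begin{lemma}\label{events}
There are fewer than $2n^2$ eventful rounds.
\end{lemma}

\begin{proof}
Fix a base $B$. It gains members in at most $n$ rounds and is dissolved at most once. Consider the set of existing bases that its scout would recognize at a given moment of a survey. All of them were founded in the same round as $B$, and diaries that differ once differ forever. So, over the life of $B$, this set can only shrink, and it does so at most $n-1$ times.

Two consecutive surveys of $B$ give the same report unless this set shrinks between the start of the first and the end of the second. Each shrinking affects at most two such pairs of surveys. So $B$ records at most $1+2(n-1)$ reports. Altogether, each of the at most $n/2$ bases accounts for at most $3n$ eventful rounds.
\end{proof}

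\begin{lemma}\label{quiet}
Let $t_0\ge E(M)$ and $t=t_0+2K+F$. If none of the rounds $t_0+1,\dots,t$ is eventful, then in round $t$ all agents are at one node, and they never move again.
\end{lemma}

\begin{proof}
We consider the execution up to round $t$. After round $t_0$, a base can only finish its current survey and make one more immediately afterwards. So all surveys are over by round $t_1=t_0+2K$, and every beaten base is dissolved by then.

Let $R$ be the nonempty set of nodes of the bases dominant in round $t$. These bases have a common diary. The last survey of each of them produced the same report $(Q,\delta)$, namely the latest report recorded in that diary.

\medskip\noindent
{\bf Claim 1.} In its last survey, the scout of a dominant base $B$ recognizes every dominant base that it visits, and beats every other base that it visits.

Let this survey start in round $s$. By Rule 4, all entries of $B$ after round $s$ are zeros. If $C$ is dominant, then $D_s(C)=D_s(B)$. If not, then $D_t(B)\succ D_t(C)$. This excludes $D_s(C)\succ D_s(B)$, by (\ref{order}). It also excludes $D_s(C)=D_s(B)$, because zero is the smallest entry. Hence $D_s(B)\succ D_s(C)$.\finclaim

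\noindent
{\bf Claim 2.} The last surveys of the dominant bases together visit all nodes, and $r\sim_R r'$ for all $r,r'\in R$.

The dominant bases were founded in the same round and still exist, so they were all in place during these surveys. By Claim 1, a test therefore succeeded exactly when the tested route was feasible and ended in $R$. Write $R\cdot w=\{r\cdot w: r\in R\}$. For all $r\in R$ and $q\in Q$ we get:
\begin{itemize}
\item[(a)] a step $e$ is feasible at $r\cdot q$ if and only if $\delta(q,e)$ is defined, and then $r\cdot qe\in R\cdot\delta(q,e)$;
\item[(b)] if $q\ne\varepsilon$, then $r\cdot q\notin R$, because the test with $q'=\varepsilon$ failed when $q$ was appended.
\end{itemize}
By (a) and induction on length, every route $w$ feasible at some node of $R$ is feasible at all nodes of $R$ and satisfies $R\cdot w\subseteq R\cdot q$ for some $q\in Q$. As the graph is connected, every node has the form $r\cdot q$, and so it was visited. If $R\cdot w$ contains a node of $R$, then $q=\varepsilon$ by (b), so $R\cdot w\subseteq R$. This gives the second assertion.\finclaim

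\noindent
{\bf Claim 3.} In round $t$, every agent is a member of a dominant base.

By Claim 2, all agents are awake by round $t_1$. None is free in that round, since by Lemma \ref{free} it would become a member by round $t$, causing an eventful round. So all are members from round $t_1$ to round $t$. Suppose that a base that is not dominant exists in round $t$. Shorter diaries are stronger, so it was founded no later than the dominant bases. It was thus in place during their last surveys, and by Claims 1 and 2 it was beaten. But then it was dissolved by round $t_1$.\finclaim

Let $P$ be the set of itineraries recorded in the common diary. By Claim 3,
\[
H=\{r\cdot\overline w:\ r\in R,\ w\in P\}.
\]
In other words, a node is a home if and only if some route of $P$ leads from it into $R$. So, for $r,r'\in R$, the relation $r\sim_R r'$ of Claim 2 implies $r\sim_H r'$. Take any $w\in P$. By (F2), the homes $r\cdot\overline w$ and $r'\cdot\overline w$ have the same enhanced view. They coincide by {\bf G}, and $r=r'$ by (F1).

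Hence a single base contains all agents, and its scout is at rest. No news can arise any more, so nobody moves again.
\end{proof}

\begin{theorem}[\cite{DP}]\label{second}
There is a universal gathering algorithm that uses no knowledge of the graph and works in time polynomial in its size.
\end{theorem}

\begin{proof}
Run Algorithm Diaries, and cut the rounds after round $E(M)$ into blocks of $2K+F$ rounds. By Lemma \ref{events}, one of the first $2n^2$ blocks contains no eventful round. By Lemma \ref{quiet}, the agents have stopped for good at one node by round $E(M)+2n^2(2K+F)$.
\end{proof}

\section{Consequences for leader election}

In {\em leader election}, all agents must decide in the same round, and exactly one of them must decide that it is the leader. The solution of this problem given in \cite{DP} also follows from the proofs above.

\begin{corollary}[\cite{DP}]
A configuration admits leader election exactly when it satisfies {\bf G}. Given a bound $N\ge n$, one algorithm elects a leader in all such configurations, in time polynomial in $N$. Without a bound, no algorithm elects a leader in all of them.
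\end{corollary}

\begin{proof}
If {\bf G} holds, run Algorithm Two-Colors and elect, in the round of the declaration, the red agent with the largest name. If {\bf G} fails and all agents are woken up together, then by Lemma \ref{not} any decision of one agent is also taken by another. Finally, by the induction in the proof of Theorem \ref{no}, an algorithm that elects a leader in $C_1$ elects at least two leaders in $C'_k$ for large $k$.
\end{proof}

\end{document}
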